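\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\e}{\mathrm e}
\newcommand{\En}{\mathcal E}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}.}

\title{Analytic Bertini theorem --- The sharp capacity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a quantitative form of the local analytic Bertini theorem. In a family with $m$-dimensional fibers, the parameters where the fiber integral of $|f|^2\e^{-\Phi}$ exceeds $\e^t$ have capacity $o(t^{-2^{-m}})$. This rate is optimal in all dimensions.
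\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $m,n\geq1$. Let $\Delta_r^k\subseteq\C^k$ be the polydisc of radius $r$ about the origin, let $\Delta^k=\Delta_1^k$, and let $\Capa$ denote the Bedford--Taylor capacity. The multiplier ideal $\mathcal I(\Phi)$ of a psh function $\Phi$ consists of the germs $f$ with $|f|^2\e^{-\Phi}$ locally integrable. Our main theorem reads as follows.

\begin{theorem}[Quantitative analytic Bertini theorem]\label{thm:main}
Let $X=\Delta^m_z\times\Delta^n_\eta$, $\Phi\in\PSH(X)$ and $f\in H^0(X,\mathcal I(\Phi))$. Given open sets $D\Subset\Delta^m$ and $G\Subset\Delta^n$, put
\[
 E_t=\Big\{\eta\in G:\int_D|f(z,\eta)|^2\e^{-\Phi(z,\eta)}\,\dd V(z)>\e^t\Big\}.
\]
Then
\[
 \Capa(E_t,\Delta^n)=o\big(t^{-2^{-m}}\big)\qquad(t\to\infty).
\]
\end{theorem}

The integrand is taken to be $0$ where $f=0$. It is then lower semicontinuous, so $E_t$ is open. No better rate holds, even if all Lelong numbers of $\Phi$ vanish.

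\begin{theorem}[Optimality]\label{thm:sharp}
Let $\tau(t)>0$ tend to $0$ as $t\to\infty$. There is $\Phi\in\PSH(X)$, with $\e^{-\lambda\Phi}\in L^1(X)$ for all $\lambda>0$, such that for $f=1$, $D=\Delta^m_{1/2}$ and $G=\Delta^n_{1/2}$,
\[
 \limsup_{t\to\infty}\frac{\Capa(E_t,\Delta^n)}{\tau(t)\,t^{-2^{-m}}}=\infty.
\]
\end{theorem}

Write $X_\eta=\Delta^m\times\{\eta\}$. The analytic Bertini problem concerns the identity
\begin{equation}\label{eq:bertini}
 \mathcal I(\Phi)\cdot\mathcal O_{X_\eta}=\mathcal I(\Phi|_{X_\eta}).
\end{equation}
It holds for almost every $\eta$ by the theorems of Fubini and Ohsawa--Takegoshi; see Fujino--Matsumura \cite{FM21} and Meng--Zhou \cite{MZ}. He \cite{He} showed that the loci of large fiberwise singularities are pluripolar in the total space. Boucksom conjectured that \eqref{eq:bertini} holds off a pluripolar subset of the base. Xia proved this for projective fibrations \cite{Xia1} and then in general \cite{Xia2}.

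In our notation, the main theorem of \cite{Xia2} amounts to the pluripolarity of $\bigcap_tE_t$. Its proof passes through countably many jet orders and plurifine neighborhoods, and gives no bound for the fiber integrals. We know of no earlier decay rate for $\Capa(E_t,\Delta^n)$.

Our estimate holds for arbitrary holomorphic maps, across their critical points, and with a gain of integrability. Let $\pi\colon Y\to\Delta^n$ be holomorphic of generic rank $n$, and let $\dd V$ be a smooth volume form on $Y$. On the part of $Y_\eta=\pi^{-1}(\eta)$ where $\pi$ is a submersion, define the smooth measure $\sigma_\eta$ by $\dd V=\dd\sigma_\eta\,\dd V(\eta)$.

\begin{theorem}\label{thm:maps}
Suppose that $Y$ is connected of dimension $m+n$. Let $\Phi\in\PSH(Y)$, $f\in H^0(Y,\mathcal I(\Phi))$, and let $L\Subset Y$ be open. For some $p>1$,
\[
 \Capa\Big(\Big\{\eta:\int_{L\cap Y_\eta}\big(1+(|f|^2\e^{-\Phi})^p\big)\,\dd\sigma_\eta>\e^t\Big\},\Delta^n\Big)=o\big(t^{-2^{-m}}\big).
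\]
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item \textup{(Xia \cite{Xia2})} The identity \eqref{eq:bertini} holds off a pluripolar set.
\item For each $\alpha>n2^m$ there is a negative $\varphi\in\PSH(\Delta^n)$ with
\[
 \log\int_D|f(z,\eta)|^2\e^{-\Phi(z,\eta)}\,\dd V(z)\leq(-\varphi(\eta))^\alpha\qquad\text{for all }\eta\in G.
\]
\item The map $\eta\mapsto(|f|^2\e^{-\Phi})(\cdot,\eta)\in L^1(D)$ is continuous on the complement in $G$ of an open set of arbitrarily small capacity.
\end{enumerate}
\end{corollary}

Since $\Capa(G\cap\{\varphi<-s\},\Delta^n)=O(1/s)$, Theorem~\ref{thm:sharp} shows that (2) fails in general for $\alpha<2^m$. So the threshold in (2) is sharp for $n=1$. We do not know the best threshold in (2) for $n\geq2$.

Two ideas come from \cite{Xia2}: fiberwise Bergman kernels detect the bad parameters, and coordinate projections handle positive-dimensional singularities. We use neither jet bundles nor plurifinely psh functions, and we do not use the theorem of \cite{Xia2}. The main step is Theorem~\ref{thm:criterion}, which turns a volume estimate into a capacity estimate. After discarding parameters of capacity $O(1/d)$, we bound Monge--Amp\`ere energies $\En_0,\dots,\En_m$ by a recursion of the shape $\En_k\lesssim d\,\En_{k-1}^2$. This squaring produces the exponent $2^{-m}$.

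\section{Preliminaries}

Throughout, $N=m+n$, $\ddc=\mathrm i\partial\bar\partial$, and $\omega=\ddc|y|^2$ is the Euclidean form. The ball of radius $r$ about the origin is $B_r$, and $|E|$ is the Lebesgue measure of $E$. In each dimension we fix a smooth radial probability density $\beta$ supported in $B_1$, and write $\beta_s$ for its rescaling to $B_s$. For psh $v$, the convolution $v*\beta_s$ is increasing and convex in $\log s$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Capacity}

For a Borel subset $E$ of a domain $W\subseteq\C^k$,
\[
 \Capa(E,W)=\sup\Big\{\int_E(\ddc h)^k:h\in\PSH(W),\ -1\leq h\leq0\Big\}.
\]
We abbreviate $\Capa(E)=\Capa(E,\Delta_{10}^k)$. For open $E\subseteq\Delta_5^k$, let $h_E$ be its relative extremal function in $\Delta^k_{10}$. It is psh, takes values in $[-1,0]$, equals $-1$ on $E$, and decreases when $E$ grows. We use the following facts; see \cite{BT82,Kli} for (C1)--(C3).

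\begin{itemize}
\item[(C1)] Capacity is countably subadditive and dominates a multiple of Lebesgue measure. On subsets of a fixed compact set, capacities relative to two polydiscs containing that compact set are comparable. A set contained in open sets of arbitrarily small capacity is pluripolar.
\item[(C2)] For open $E\subseteq\Delta_5^k$, the comparison principle gives $\Capa(\{h_E<-\gamma\})\leq\gamma^{-k}\Capa(E)$. In particular, if $E'\subseteq\Delta_5^k$ is open and $|E'\setminus E|=0$, then $h_E=-1$ on $E'$ and $\Capa(E')\leq2^k\Capa(E)$.
\item[(C3)] For open $E\subseteq\Delta_5^k$, regularization shows that $\Capa(E)$ is at most the supremum of $\int_E(\ddc h)^k$ over smooth psh $h\colon\Delta_9^k\to[-1,0]$. We call such $h$ \emph{test functions}.
\item[(C4)] For open $E\subseteq\Delta_5^k$ and $B_1\subseteq\C^q$, B\l ocki's product formula \cite{Blo} gives $\Capa(B_1\times E)=c\Capa(E)$, with $c>0$ depending only on $q$ and $k$.
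\end{itemize}

\subsection{Bergman kernels of the fibers}\label{sec:bergman}

Let $\pi$ be a holomorphic map of generic rank $n$ from a neighborhood of $\overline{B_1}\subseteq\C^N$ to $\C^n$, and let $\psi\leq0$ be psh on $B_1$. Write $|J\pi|$ for the norm of the vector of $n\times n$ minors of $\dd\pi$, so that $\sigma_\eta$ is $|J\pi|^{-2}$ times the Euclidean volume of the fiber. For a regular value $\eta$, put $Y_\eta=\pi^{-1}(\eta)\cap B_1$ and
\[
 \mathcal H_\eta=\Big\{e\in\mathcal O(Y_\eta):\|e\|^2_\eta=\int_{Y_\eta}|e|^2\e^{-\psi}\dd\sigma_\eta<\infty\Big\},
 \quad K(y)=\sup_{\|e\|_\eta\leq1}|e(y)|^2\quad(y\in Y_\eta).
\]
Let $Y(\eta,\delta)=B_1\cap\{|\pi-\eta|<\delta\}$. By the Ohsawa--Takegoshi--Manivel theorem \cite{Dem}, every $e\in\mathcal H_\eta$ has a holomorphic extension $\tilde e$ to $Y(\eta,\delta)$ with
\begin{equation}\label{eq:OT}
 \int_{Y(\eta,\delta)}|\tilde e|^2\e^{-\psi}\dd V\leq C\delta^{2n}\|e\|_\eta^2.
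\end{equation}
For a fixed large $\delta$ we have $Y(\eta,\delta)=B_1$. From now on $\tilde e$ is the extension to $B_1$ of minimal norm. It is linear in $e$. As $\psi\leq0$, the functions $\tilde e$ with $\|e\|_\eta\leq1$ are locally bounded, uniformly in $\eta$.

We also use Berndtsson's theorem \cite[Theorem~1.1]{Ber}: for a psh weight on a pseudoconvex domain in $\C^k\times\C^l$, the logarithm of the diagonal weighted Bergman kernel of the slices is psh in all variables, or identically $-\infty$. For a product this gives the next lemma with $\Psi=\log K$. For general maps we use the limiting procedure of Berndtsson--Lempert \cite{BL}; compare \cite{BP}.

\begin{lemma}\label{lem:psh}
There is $\Psi\in\PSH(B_1)\cup\{-\infty\}$ with $cK\leq\e^\Psi\leq K$ on all fibers over regular values.
\end{lemma}

\begin{proof}
Let $K_\delta(y)$ be the value at $y$ of the diagonal Bergman kernel of $Y(\pi(y),\delta)$ with weight $\e^{-\psi}$. Put $\Psi_\delta=\log(|B_\delta|K_\delta)$, where $B_\delta\subseteq\C^n$. Apply Berndtsson's theorem to the pseudoconvex domain $\{(y,\eta,\lambda):|\pi(y)-\eta|<|\e^\lambda|\}$. It shows that $\Psi_\delta$ is psh in $y$ and convex in $\log\delta$. By \eqref{eq:OT}, $\e^{\Psi_\delta}\geq cK$.

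Fix a regular value $\eta$ and $y\in Y_\eta$. Choose $e_\delta\in\mathcal O(Y(\eta,\delta))$ with $\int|e_\delta|^2\e^{-\psi}\leq|B_\delta|$ and $|e_\delta(y)|^2=\e^{\Psi_\delta(y)}$. Let $\theta$ be continuous with compact support in $B_1$ and $0\leq\theta\leq\e^{-\psi}$. Near $Y_\eta$, the map $\pi$ is locally a coordinate projection. A partition of unity and the sub-mean value inequality in the base variables therefore give
\[
 \int_{Y_\eta}|e_\delta|^2\theta\,\dd\sigma_\eta\leq1+o(1)\qquad(\delta\to0).
\]
So the $e_\delta|_{Y_\eta}$ form a normal family. Its limits have norm at most $1$, because $\e^{-\psi}$ is lower semicontinuous. Hence $\limsup_{\delta\to0}\e^{\Psi_\delta(y)}\leq K(y)$.

By convexity, $\Psi_\delta(y)$ is increasing in $\delta$. This holds for almost every $y$, hence for all $y$. Take $\Psi=\lim_{\delta\to0}\Psi_\delta$.
\end{proof}

\begin{lemma}\label{lem:trace}
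For $p>1$, the integrals $\int_{Y_\eta\cap B_{1/2}}K^p\e^{-\psi}\dd\sigma_\eta$ are bounded uniformly over the regular values $\eta$.
\end{lemma}

\begin{proof}
Let $\mathcal H^l\subseteq\mathcal H_\eta$ be the closed subspace of those $e$ for which $\tilde e$ vanishes to order at least $l$ at $0$. Let $K_l$ be the diagonal kernel of $\mathcal H^l\ominus\mathcal H^{l+1}$. Then $K=\sum_lK_l$, and
\[
 \int K_l\,\e^{-\psi}\dd\sigma_\eta=\dim\mathcal H^l/\mathcal H^{l+1}\leq(l+1)^{N-1}.
\]
The Schwarz lemma on $B_{3/4}$ gives $K_l\leq C(4/9)^l$ on $Y_\eta\cap B_{1/2}$. So the integral of $K_l^p\e^{-\psi}$ over this set is at most $C(4/9)^{l(p-1)}(l+1)^{N-1}$. Conclude by Minkowski's inequality.
\end{proof}

\section{A capacity criterion for projected sublevel sets}

In this section $\pi\colon B_4\subseteq\C^N\to B_1\subseteq\C^n$ is holomorphic of generic rank $n$.

\begin{theorem}\label{thm:criterion}
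Let $u\in\PSH(B_2)$, $u\leq0$. Suppose that, for a constant $C_0\geq1$ and a null set $\mathcal N\subseteq\C^n$,
\begin{align}
 \e^{u(y')}&\leq C_0\big(\e^{u(y)}+|y-y'|\big)&&\text{whenever }\pi(y)=\pi(y')\notin\mathcal N,\tag{H1}\\
 |\pi(\{u<-T\})|&\leq C_0\e^{-T}&&\text{for all }T\geq0.\tag{H2}
\end{align}
Then for every $r<1$,
\[
 \Capa\big(\pi(\{y\in B_r:u(y)<-T,\ |J\pi(y)|>0\})\big)=o\big(T^{-2^{-m}}\big).
\]
\end{theorem}

\subsection{Three auxiliary estimates}

The first estimate is a Chern--Levine--Nirenberg inequality \cite{CLN}, localized to sets that need not be open. Given $\varrho\in\PSH(B_2)$ with $\varrho\leq0$, put
\[
 \Omega_a=\{y:|y|^2-\varrho(y)<a\}\subseteq B_{\sqrt a}.
\]

\begin{lemma}\label{lem:CLN}
Let $0<a<b\leq1$. Near $\overline{B_1}$, let $\Theta$ be a product of $N-1$ smooth closed semipositive $(1,1)$-forms, and let $w,h,\phi_0,\phi_1,\dots$ be smooth psh functions. Assume that $w\leq0$, $-1\leq h\leq0$ and $0=\phi_{-1}\geq\phi_0\geq\phi_1\geq\dots\geq-1$. With $C$ depending only on $b-a$,
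\begin{align}
 \int_{\Omega_a}\big(\ddc w+(-w)\ddc h\big)\wedge\Theta&\leq C\int_{\Omega_b}(-w)\,\omega\wedge\Theta,\label{eq:CLN}\\
 \sum_{j\geq0}\int_{\Omega_a}(\phi_{j-1}-\phi_j)\,\ddc\phi_j\wedge\Theta&\leq C\int_{\Omega_b}\omega\wedge\Theta.\label{eq:telescope}
\end{align}
\end{lemma}

\begin{proof}
Put $b'=(a+b)/2$ and $\Lambda=3/(b'-a)$, and suppose first that $\varrho$ is smooth. Choose a smooth convex $\chi$ with $\chi(x)=0$ for $x\leq0$ and $\chi(x)=x-1$ for $x\geq2$. Set
\[
 g_h=\chi\big(\Lambda(b'-|y|^2+\varrho)+h\big),\qquad\alpha_h=\Lambda\omega+\ddc g_h.
\]
Then $0\leq g_h\leq\Lambda$ and $\alpha_h\geq0$. Both $g_h$ and $\ddc g_h$ vanish outside $\Omega_{b'}\Subset B_1$. On $\Omega_a$ we have $g_h\geq1$ and $\alpha_h\geq\ddc h$. Integration by parts gives
\[
 \int g_h\,\ddc w\wedge\Theta+\int_{\Omega_{b'}}(-w)\,\alpha_h\wedge\Theta=\Lambda\int_{\Omega_{b'}}(-w)\,\omega\wedge\Theta,
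\]
which proves \eqref{eq:CLN} with $b'$ in place of $b$.

Write $g_j,\alpha_j$ for the objects attached to $h=\phi_j$, and put $e_j=\int g_j(\Lambda\omega+\alpha_j)\wedge\Theta\geq0$. Integrating by parts again,
\[
 e_{j-1}-e_j=\int(g_{j-1}-g_j)(\alpha_{j-1}+\alpha_j)\wedge\Theta\geq\int_{\Omega_a}(\phi_{j-1}-\phi_j)\,\ddc\phi_j\wedge\Theta.
\]
As $\int g_{-1}\ddc g_{-1}\wedge\Theta\leq0$, we have $e_{-1}\leq2\Lambda^2\int_{\Omega_{b'}}\omega\wedge\Theta$. Summing gives \eqref{eq:telescope} with $b'$ in place of $b$.

In general, apply this to $\varrho*\beta_\delta$. The corresponding sets $\Omega_a$ contain the original one. The corresponding sets $\Omega_{b'}$ decrease, as $\delta\to0$, to a subset of the original $\Omega_b$.
\end{proof}

Iterating \eqref{eq:CLN}, we obtain for any product $S$ of $N-l$ forms as above
\begin{equation}\label{eq:iterated}
 \int_{\Omega_a}(-w)(\ddc h)^l\wedge S\leq C\int_{\Omega_b}(-w)\,\omega^l\wedge S.
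\end{equation}

\begin{lemma}\label{lem:fiber}
Let $Z\ni y_0$ be a closed $k$-dimensional complex submanifold of a ball $B(y_0,\delta)$. Let $w\leq0$ be smooth and psh on $Z$, with $\e^w\leq C_1(|y-y_0|+\e^{-T})$. Then
\[
 \sum_{j=0}^k\int_Z(-w)(\ddc w)^j\wedge\omega^{k-j}\geq cT\qquad(T\geq T_0),
\]
where $c$ and $T_0$ depend only on $\delta$, $C_1$ and the dimensions.
\end{lemma}

\begin{proof}
Put $\lambda=\frac12\log(|y-y_0|^2+\e^{-2T})+\log(2C_1)$. After decreasing $\delta$, we have $w\leq\lambda\leq0$ for large $T$. Let $0\leq\theta\leq1$ be a cutoff function in the ball, equal to $1$ near $y_0$. For some $A$ independent of $T$, the form $\alpha=A\omega+\ddc(\theta\lambda)$ is semipositive. Let $Z'=Z\cap\operatorname{supp}\theta$. Since $0\leq-\theta\lambda\leq-w$, integration by parts gives
\[
 \int_{Z'}(-w)\,\alpha\wedge\Theta\leq\int_{Z'}(-w)(A\omega+\ddc w)\wedge\Theta
\]
for every product $\Theta$ of $k-1$ closed semipositive $(1,1)$-forms. Hence
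\[
 \int_{Z'}(-w)\alpha^k\leq\int_{Z'}(-w)(A\omega+\ddc w)^k.
\]
On $Z\cap B(y_0,\e^{-T})$ we have $-w\geq T-C$ and $\alpha\geq\frac18\e^{2T}\omega$. By Lelong's inequality, this set has volume at least $c\e^{-2kT}$. The assertion follows.
\end{proof}

\begin{lemma}\label{lem:Sard}
For large $d$, the set $\pi(\{y\in B_2:|J\pi(y)|<\e^{-d}\})$ lies in an open subset of $\Delta_2^n$ of capacity at most $C/d$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the critical locus of $\pi$. By the \L ojasiewicz inequality, each such $y$ is within $\e^{-cd}$ of $\Sigma\cap\overline{B_3}$. By resolution of singularities, this compact set is covered by finitely many sets $\iota(B_{1/4})$, where $\iota\colon B_2\subseteq\C^k\to\Sigma$ is holomorphic and $k\geq0$. The map $\phi=\pi\circ\iota$ has rank less than $n$ everywhere. It suffices to show that the $\e^{-s}$-neighborhood $E$ of $\phi(B_{1/4})$ has capacity $O(1/s)$.

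Put $w(x,\eta)=\frac12\log(|\phi(x)-\eta|^2+\e^{-2s})-C\leq0$. For $\eta\in E$, Lemma~\ref{lem:fiber} applies to $w(\cdot,\eta)$ on a ball $B(x_0,1/4)\subseteq B_{1/2}$. The terms with $j\geq n$ vanish, because $w(\cdot,\eta)$ is a pullback by $\phi$. Integrate against $(\ddc h)^n$ for a test function $h$, and apply \eqref{eq:iterated} with $\varrho=0$ on finitely many small balls. This gives
\[
 cs\int_E(\ddc h)^n\leq C\sum_{j<n}\int_{B_1\times\Delta_3^n}(-w)(\ddc w)^j\wedge\omega^{k+n-j}
 \leq C\int_{B_1\times\Delta^n_3}\frac{1+\big|\log|\phi(x)-\eta|\big|}{|\phi(x)-\eta|^{2n-2}}\,\dd V.
\]
The last integral is finite, as one sees by integrating first in $\eta$.
\end{proof}

\subsection{Energies and projections}

Let $u$ be as in Theorem~\ref{thm:criterion}. For $I\subseteq\{1,\dots,N\}$ with $|I|\leq m$, let $y_I$ denote the corresponding coordinates. Put $\Pi_I(y)=(y_I,\pi(y))$ and
\[
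 O_I(T,r)=\Pi_I\big(\{y\in B_r:u(y)<-T,\ \dd\Pi_I(y)\text{ is surjective}\}\big).
\]
This set is open. We shall prove, by induction on $k=0,\dots,m$, the statement
\begin{equation}
 \Capa(O_I(T,r))=O\big(T^{-2^{-k}}\big)\qquad\text{whenever }|I|=m-k,\ r<1.\tag{$\mathrm{Cap}_k$}
\end{equation}

Let $d$ be a large real parameter. For $0<\epsilon<1/4$, put
\[
 u_\epsilon=\max\{u,-d^{2^m}\}*\beta_\epsilon,\qquad\text{so that }u\leq u_\epsilon\leq0.
\]
For an open set $\Xi\subseteq\Delta_2^n$, let $\Omega_a$ be defined by $\varrho=h_\Xi\circ\pi$. For $a\leq1$, the set $\Omega_a$ avoids $\pi^{-1}(\Xi)$, and it shrinks when $\Xi$ grows. Define
\[
 \En_k(\Xi,a)=\limsup_{\epsilon\to0}\int_{\Omega_a}(-u_\epsilon)(\ddc u_\epsilon)^k\wedge\omega^{N-k}.
\]
For the rest of this section, constants do not depend on $d$, $\epsilon$ or $\Xi$.

\begin{lemma}\label{lem:energy-cap}
Let $|I|=m-k$ and $r^2<a<1$. For $T_0\leq T\leq d^{2^m}$,
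\[
 \Capa(O_I(T,r))\leq C\Capa(\Xi)+\frac CT\sum_{j=0}^k\En_j(\Xi,a).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $a'<a$ with $(r+\delta)^2+\delta<a'$. Let $O'$ consist of the points $(x,\eta)\in O_I(T,r)$ with $h_\Xi(\eta)\geq-\delta$. By (C2) and (C4), the rest of $O_I(T,r)$ has capacity at most $C\Capa(\Xi)$.

Almost every $(x,\eta)\in O'$ is a regular value of $\Pi_I$ with $\eta\notin\mathcal N$. Its fiber contains a point $y_0\in B_r$ with $u(y_0)<-T$. The intersection $Z$ of this fiber with $B(y_0,\delta)$ is a $k$-dimensional manifold contained in $\Omega_{a'}$. By (H1) and Dini's theorem, $\e^{u_\epsilon}\leq2C_0(|y-y_0|+\e^{-T})$ on $Z$ for small $\epsilon$.

Let $h$ be a test function on the target of $\Pi_I$. Lemma~\ref{lem:fiber}, Fatou's lemma and Fubini's theorem give
\[
 cT\int_{O'}(\ddc h)^{N-k}\leq\liminf_{\epsilon\to0}\sum_{j=0}^k\int_{\Omega_{a'}}(-u_\epsilon)(\ddc u_\epsilon)^j\wedge\omega^{k-j}\wedge\big(\ddc(h\circ\Pi_I)\big)^{N-k}.
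\]
By \eqref{eq:iterated}, the right side is at most $C\sum_{j\leq k}\En_j(\Xi,a)$. Conclude by (C1) and (C3).
\end{proof}

\subsection{The mass of deep sublevel sets}

The next proposition is the heart of the proof. Directions along which $\pi$ varies appreciably are controlled by the volume bound (H2). Nearly vertical directions are controlled by barriers built from the induction hypothesis.

\begin{proposition}\label{prop:key}
Let $1\leq k\leq m$ and $0<a<b<1$, and assume $(\mathrm{Cap}_{k-1})$. Put $T_i=2^id^{2^{k-1}}$. There is an integer $i_0$ and, for each large $d$, an open set $\Xi_d\subseteq\Delta_2^n$ with $\Capa(\Xi_d)\leq C/d$, such that the following holds. For all $\Xi\supseteq\Xi_d$ and $i\geq i_0$, the form $S=(\ddc u_\epsilon)^k$ satisfies
\[
 \int_{\Omega_a\cap\{u<-2T_i\}}S\wedge\omega^{N-k}\leq C4^{-i}\int_{\Omega_b}S\wedge\omega^{N-k}+C\e^{-cT_i}.
\]
The constants and $i_0$ do not depend on $d$ or $i$.
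\end{proposition}

\begin{proof}
Put $q=m-k+1$ and $\ell=N-k=n+q-1$, and fix $r\in(\sqrt a,1)$. In this proof $I$ runs over the index sets of size $q$, and $(x,\eta)$ are coordinates on $\C^q\times\C^n$. We write $*_x$ and $*_\eta$ for partial convolutions. We increase $i_0$ finitely many times, using that $T_i\geq2^id$.

\step{1} We construct $\Xi_d$. For $i\geq1$, let $v_{I,i}$ be the extremal function of $O_I(T_i,r)$, and consider the open set
\[
 \Xi_{I,i}=\Big\{\eta\in\Delta_2^n:\max_{|x|\leq1}v_{I,i}(x,\eta)<-i^{-2}\Big\}.
\]
By (C4), (C2) and $(\mathrm{Cap}_{k-1})$,
\[
 \Capa(\Xi_{I,i})\leq Ci^{2N}T_i^{-2^{1-k}}=Ci^{2N}2^{-i2^{1-k}}d^{-1}.
\]
Let $\Xi_d$ be the union of all the $\Xi_{I,i}$ and the open set from Lemma~\ref{lem:Sard}. Then $\Capa(\Xi_d)\leq C/d$.

Fix $i\geq i_0$, and write $T=T_i$ and $v_I=v_{I,i}$. Let $|x|\leq1$ and $\eta\in B_1\setminus\Xi_d$. The sub-mean value inequality at a point where $v_I(\cdot,\eta)\geq-i^{-2}$ gives $(v_I*_x\beta_1)(x,\eta)\geq-Ci^{-2}$. As $v_I*_x\beta_s$ is nonpositive and convex in $\log s$, it follows that
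\begin{equation}\label{eq:good}
 (v_I*_x\beta_{2^{-i}})(x,\eta)\geq-Ci^{-2}(1+i)\geq-C/i.
\end{equation}

\step{2} We construct the barriers. Put $s_0=\e^{-3T}<s_1=2^{-i}$. Let $\Gamma$ be the convolution of $4^i(\beta_{s_1}-\beta_{s_0})$ with the subharmonic fundamental solution of the Laplacian on $\C^q$. Then $\Gamma$ is smooth, nonnegative and supported in $\overline{B_{s_1}}$. Testing against $|x|^2$ shows that $\int\Gamma\leq1$. For $R\geq0$, put
\[
 v_I^R=v_I*_\eta\beta_{\e^{-R}},\qquad A^I_R=v_I^R*_x\beta_{s_0},\qquad\widehat A^I_R=v_I^R*_x\Gamma.
\]
The last two functions are smooth and psh on $\Delta_5^{q+n}$, take values in $[-1,0]$, and decrease with $R$. The limit of $A^I_R$ is $A^I_\infty=v_I*_x\beta_{s_0}$. Convexity in $R$ gives
\begin{equation}\label{eq:convex}
 A^I_{\lambda R}\leq\lambda A^I_R\qquad(0\leq\lambda\leq1).
\end{equation}
The second derivatives of $\widehat A^I_R$ in $\eta$ are bounded by $C\e^{2R}$. At the points $(x,\eta)$ considered in \eqref{eq:good}, its Laplacian in $x$ satisfies
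\begin{equation}\label{eq:laplace}
 \Delta_x\widehat A^I_R=4^i\big(v_I^R*_x\beta_{s_1}-A^I_R\big)\geq4^i\big(-A^I_R-C/i\big).
\end{equation}
For $j\geq0$, put
\[
 R_j=\frac{2^jT}{n+1},\qquad\phi^I_j=\tfrac12\big(A^I_{R_j}+\widehat A^I_{R_j}\big)\circ\Pi_I,\qquad\phi^I_{-1}=0.
\]

\step{3} We define sets of small volume in the base. Put $M=4N(n+1)$ and $H_0=\pi(\{u<-2T\})$. For $j\geq1$, let $H_j$ consist of those $\eta\in H_0$ such that, for some $I$,
\[
 \int_{|x|<2}\big(v_I^{MR_j}-v_I\big)(x,\eta)\,\dd V(x)\geq\frac{s_0^{2q}}{2\sup\beta}.
\]
The integrand is nonnegative. Hence
\begin{equation}\label{eq:notH}
 \big(A^I_{MR_j}-A^I_\infty\big)(x,\eta)\leq\tfrac12\qquad(|x|\leq1,\ \eta\in H_0\setminus H_j).
\end{equation}
Moving the convolution onto a cutoff function in $\eta$ gives $\int_{B_2\times B_1}(v_I^R-v_I)\leq C\e^{-2R}$. So $|H_j|\leq C\e^{6qT-2MR_j}$ by Chebyshev's inequality. Also $|H_j|\leq C\e^{-2T}$ by (H2). Take the geometric mean of these bounds with weights $1/(3q+1)$ and $3q/(3q+1)$. Since $3q+1\leq4N$, we get
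\begin{equation}\label{eq:H}
 |H_j|\leq C\e^{-(2n+2)R_j}\qquad(j\geq0),
\end{equation}
the case $j=0$ being (H2) itself.

\step{4} Let $y\in\Omega_a$ satisfy $u(y)<-2T$ and $\eta=\pi(y)\notin\mathcal N$. Let $P\subseteq\C^N$ be a linear subspace of dimension $\ell$, and let $\varsigma$ be the $n$-th largest singular value of $\dd\pi_y|_P$. We claim that at least one of the following holds:
\begin{itemize}
\item[(h)] $\eta\in H_j$ and $\varsigma>\e^{-R_j}$ for some $j\geq0$;
\item[(v)] $\sum_{j\geq0}(\phi^I_{j-1}-\phi^I_j)\tr_P\ddc\phi^I_j\geq c4^i$ at $y$, for some $I$.
\end{itemize}

Suppose that (h) fails. As $\eta\in H_0$, we have $\varsigma\leq\e^{-R_0}$. There is a subspace $P'\subseteq P$ of dimension $\ell-n+1=q$ on which $|\dd\pi_y\xi|\leq\varsigma|\xi|$. By the Cauchy--Binet formula, we can choose $I$ so that $|\xi_I|\geq c|\xi|$ on $P'$.

Since $\eta\notin\Xi_d$, we have $|J\pi(y)|\geq\e^{-d}$. So $\dd\pi_y$ has a right inverse of norm at most $C\e^d$. Each $\xi\in P'$ is therefore within $C\e^{d-R_0}|\xi|$ of $\ker\dd\pi_y$. For large $i_0$, the map $\xi\mapsto\xi_I$ thus has a bounded right inverse with values in $\ker\dd\pi_y$. Consequently $\dd\Pi_I(y)$ has a right inverse of norm at most $C\e^d$.

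The second derivatives of $\Pi_I$ are bounded. By the inverse function theorem, $\Pi_I$ is a submersion on $B(y,\e^{-2T})\subseteq B_r$, and the image of this ball contains the ball of radius $c\e^{-d-2T}\geq s_0$ about $\Pi_I(y)$. By (H1), $u<-T$ on $B(y,\e^{-2T})\cap\pi^{-1}(\eta)$. Thus
\[
 B(y_I,s_0)\times\{\eta\}\subseteq O_I(T,r),\qquad\text{and so}\qquad A^I_\infty(\Pi_I(y))=-1.
\]

The numbers $t_j=-A^I_{R_j}(\Pi_I(y))$ therefore increase to $1$. Put $t_{-1}=0$ and $\kappa=1/(8M)$. There is an index $j_1\geq0$ with
\[
 \varsigma\leq\e^{-R_{j_1}}\qquad\text{and}\qquad t_{j_1}\geq2\kappa.
\]
This is clear if $\varsigma=0$. Otherwise let $j_1$ be the last index with $\varsigma\leq\e^{-R_{j_1}}$. As (h) fails, $\eta\notin H_{j_1+1}$. By \eqref{eq:notH}, $A^I_{2MR_{j_1}}(\Pi_I(y))\leq-1/2$, and \eqref{eq:convex} gives $t_{j_1}\geq1/(4M)=2\kappa$.

Let $j_0$ be the first index with $t_{j_0}\geq\kappa$, and let $j_0\leq j\leq j_1$. Write $Q$ for the Levi form of $\widehat A^I_{R_j}$ at $\Pi_I(y)$. By \eqref{eq:laplace}, for large $i_0$ there is a unit vector $\zeta\in\C^q$ with $Q(\zeta,0)\geq c4^i$. Take $\xi\in P'$ with $\xi_I=\zeta$, so that $|\xi|\leq C$. Since $Q$ is semipositive and $\varsigma\leq\e^{-R_j}$,
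\[
 Q(\zeta,\dd\pi_y\xi)\geq\tfrac12Q(\zeta,0)-Q(0,\dd\pi_y\xi)\geq c4^i-C\e^{2R_j}\varsigma^2\geq c4^i-C.
\]
For large $i_0$ we obtain $\tr_P\ddc\phi^I_j\geq c4^i$ at $y$. Finally,
\[
 \sum_{j=j_0}^{j_1}(\phi^I_{j-1}-\phi^I_j)(y)\geq\tfrac12(t_{j_1}-t_{j_0-1})\geq\tfrac\kappa2.
\]
All the other terms in (v) are nonnegative, so (v) holds.

\step{5} We integrate. Diagonalizing $\ddc u_\epsilon(y)$ writes $S(y)$ as a nonnegative combination of forms $\bigwedge_{s=1}^k\mathrm i\,l_s\wedge\bar l_s$, with orthonormal linear forms $l_s$. The product of such a form with an $(\ell,\ell)$-form depends only on the restriction of the latter to $P=\bigcap_s\ker l_s$. On $P$ we have
\[
 \ell\,\ddc\phi\wedge\omega^{\ell-1}=(\tr_P\ddc\phi)\,\omega^\ell,\qquad\pi^*\omega^n\wedge\omega^{m-k}\geq c\varsigma^{2n}\omega^\ell.
\]
The set $\pi^{-1}(\mathcal N)$ is null. So Step~4 gives, almost everywhere on $\Omega_a\cap\{u<-2T\}$,
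\begin{align*}
 S\wedge\omega^\ell\leq{}&C4^{-i}\sum_{I}\sum_{j\geq0}(\phi^I_{j-1}-\phi^I_j)\,\ddc\phi^I_j\wedge S\wedge\omega^{\ell-1}\\
 &+C\sum_{j\geq0}\e^{2nR_j}(\mathbf 1_{H_j}\circ\pi)\,S\wedge\omega^{m-k}\wedge\pi^*\omega^n.
\end{align*}
By \eqref{eq:telescope}, the first line contributes at most $C4^{-i}\int_{\Omega_b}S\wedge\omega^\ell$.

For the second line, let $\eta\notin\Xi_d$. In every ball of radius $c\e^{-d}$ centered on $\pi^{-1}(\eta)\cap B_{3/2}$, the fiber is a graph of bounded slope over its tangent space. Hence $\pi^{-1}(\eta)\cap B_{3/2}$ has volume at most $C\e^{2Nd}$. As $|u_\epsilon|\leq d^{2^m}$, the usual Chern--Levine--Nirenberg inequality on the fiber gives, for large $i_0$,
\[
 \int_{\pi^{-1}(\eta)\cap B_1}S\wedge\omega^{m-k}\leq Cd^{k2^m}\e^{2Nd}\leq C\e^{R_0}.
\]
By Fubini's theorem and \eqref{eq:H}, the second line contributes at most $C\e^{R_0}\sum_j\e^{-2R_j}\leq C\e^{-R_0}$. Since $R_0=T/(n+1)$, the proof is complete.
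\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Together with $(\mathrm{Cap}_k)$, we prove the following statement.
\begin{itemize}
\item[$(\mathrm{En}_k)$] For each $a<1$ there are open sets $\Xi(d)\subseteq\Delta_2^n$ of capacity $O(1/d)$ such that $\En_0(\Xi(d),a)=O(1)$ and $\En_j(\Xi(d),a)=o(d^{2^j-1})$ for $1\leq j\leq k$.
\end{itemize}
Statement $(\mathrm{En}_0)$ holds with $\Xi(d)=\varnothing$, because $u\in L^1(B_1)$. Lemma~\ref{lem:energy-cap} with $T=d^{2^k}$ shows that $(\mathrm{En}_k)$ implies $(\mathrm{Cap}_k)$.

Assume $(\mathrm{En}_{k-1})$, and fix $a<b<b'<1$. Let $\Xi=\Xi(d)$ be the union of the set given by $(\mathrm{En}_{k-1})$ for $b'$ and the set $\Xi_d$ of Proposition~\ref{prop:key}. The bounds for $j<k$ persist. With $S=(\ddc u_\epsilon)^k$, inequality \eqref{eq:CLN} gives
\begin{equation}\label{eq:mass}
 \limsup_{\epsilon\to0}\int_{\Omega_b}S\wedge\omega^{N-k}\leq C\En_{k-1}(\Xi,b').
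\end{equation}
Fix $l\geq i_0$. Apply Proposition~\ref{prop:key} to the layers $\{-4T_i\leq u_\epsilon<-2T_i\}\subseteq\{u<-2T_i\}$ for $i\geq l$, and sum. With $C$ independent of $l$, we obtain
\begin{equation}\label{eq:recursion}
 \En_k(\Xi,a)\leq\limsup_{\epsilon\to0}\int_{\Omega_a\cap\{u_\epsilon\geq-2T_l\}}(-u_\epsilon)S\wedge\omega^{N-k}+C2^{-l}d^{2^{k-1}}\En_{k-1}(\Xi,b')+C.
\end{equation}

If $k\geq2$, take $l=i_0$ and bound the first term by \eqref{eq:mass}. This gives
\[
 \En_k(\Xi,a)\leq Cd^{2^{k-1}}\En_{k-1}(\Xi,b')+C=o(d^{2^k-1}).
\]

If $k=1$, it suffices to show that the first term in \eqref{eq:recursion} is $o(d)$ for each fixed $l$, since we may then let $l\to\infty$. By plurifine locality \cite{BT87}, the measures
\[
 \mathbf 1_{\{u>-t\}}\ddc\max\{u,-t\}\wedge\omega^{N-1}
\]
increase with $t$. Their limit $\nu$ is carried by $\{u>-\infty\}$. It is locally finite, because $\max\{u,-t\}$ is bounded in $L^1_{\mathrm{loc}}$.

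Put $s=2T_l=2^{l+1}d$ and $\theta(x)=\max\{0,1-|1+x|\}$. Then $\theta$ is supported in $[-2,0]$, and $\theta(x)=-x$ on $[-1,0]$. For large $d$ we have $d^{2^m}>2s$. The Bedford--Taylor monotone convergence theorem, applied after approximating $\theta$ by polynomials, shows that
\[
 \theta(u_\epsilon/s)\,\ddc u_\epsilon\wedge\omega^{N-1}\longrightarrow\theta(u/s)\,\nu
\]
weakly as $\epsilon\to0$. So the term in question is at most $s\int_{\overline{B_1}}\theta(u/s)\,\dd\nu$. This is $o(s)$ by dominated convergence. The induction is complete.

Finally, fix $\Lambda\geq1$. Apply Lemma~\ref{lem:energy-cap} and $(\mathrm{En}_m)$ with $I=\varnothing$ and $d=\Lambda T^{2^{-m}}$. We get
\[
 \Capa(O_\varnothing(T,r))\leq\frac Cd+\frac{o(d^{2^m-1})}T=\Big(\frac C\Lambda+o(1)\Big)T^{-2^{-m}}.
\]
Since $\Lambda$ is arbitrary, the theorem follows.
\end{proof}

\section{The quantitative analytic Bertini theorem}

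Theorem~\ref{thm:main} follows from Theorem~\ref{thm:maps} with $Y=X$ and $L=D\times G$, since $x\leq1+x^p$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The superlevel sets in the statement are open. Indeed, the integrand times $\mathbf 1_L$ is an increasing limit of continuous functions compactly supported in the set where $\pi$ is a submersion.

The summand $1$ corresponds to the case $f=1$, $\Phi=0$. Also $x^{p'}\leq1+x^p$ for $1\leq p'\leq p$. By compactness and (C1), it therefore suffices to treat the integrand $(|f|^2\e^{-\Phi})^p$ on a small neighborhood of a given point, for some $p>1$.

After rescaling, we may assume that all data are defined near $\overline{B_1}\subseteq\C^N$, that $L=B_{1/4}$, that $\Phi\leq0$, and that $|\pi|<1$. We may also assume that $\mathcal I(\Phi)$ is generated near $\overline{B_1}$ by the components of a holomorphic vector $g=(g_1,\dots,g_\nu)$. Then $|f|\leq C|g|$. The strong openness theorem of Guan--Zhou \cite{GZ} says that $\mathcal I(\Phi)=\bigcup_{p>1}\mathcal I(p\Phi)$. So we may assume that $\int_{B_1}|g|^2\e^{-p\Phi}<\infty$ for some $p>1$. We use the notation of Section~\ref{sec:bergman} with $\psi=p\Phi$.

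\step{1} The function $M(\eta)=\sum_j\|g_j\|_\eta^2$ is integrable by Fubini's theorem. For each regular value with $M(\eta)<\infty$,
\begin{equation}\label{eq:lower}
 |g|^2\leq M(\eta)K\qquad\text{on }Y_\eta.
\end{equation}
The extensions $\tilde e$ with $\|e\|_\eta\leq1$, for all regular values $\eta$, form a bounded subset of $H^0(B_1,\mathcal I(\Phi))$. By Cartan's Theorem~B and the open mapping theorem,
\begin{equation}\label{eq:division}
 \tilde e=\sum_jc_jg_j,\qquad c_j\in\mathcal O(B_1),\quad\sup_{B_{3/4}}|c_j|\leq C.
\end{equation}
So the function of Lemma~\ref{lem:psh} satisfies $\Psi\leq\log|g|^2+C$ almost everywhere on $B_{3/4}$, hence everywhere on it.

\step{2} By Hironaka's theorem, there is a proper modification $\mu\colon\widetilde Y\to B_{3/4}$, with $\widetilde Y$ smooth, that makes the ideal $(g_1,\dots,g_\nu)$ invertible. Choose finitely many coordinate balls $B_4$ in $\widetilde Y$ whose subballs $B_{1/2}$ cover $\mu^{-1}(\overline L)$. We arrange that on each chart one of the functions $g_j\circ\mu$, denoted by $s$, divides the others. On such a chart put
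\[
 \tilde\pi=\pi\circ\mu,\qquad u=\tfrac12\Psi\circ\mu-\log|s|-C.
\]
For large $C$, the function $u$ is negative and psh on $B_3\setminus\{s=0\}$. It therefore extends to a nonpositive psh function on $B_3$.

Let $\mathcal N$ contain the critical values of $\pi$ and $\tilde\pi$, the points where $M=\infty$, and the $\eta$ for which $s$ vanishes on a component of $\tilde\pi^{-1}(\eta)$. By the theorems of Sard and Fubini, we can take $\mathcal N$ to be null. For $\eta\notin\mathcal N$, put
\[
 F_\eta=\sup_{\|e\|_\eta\leq1}\big|(\tilde e\circ\mu)/s\big|.
\]
By \eqref{eq:division}, the quotients are holomorphic and uniformly bounded on $B_3$. So $F_\eta$ is Lipschitz on $B_2$, uniformly in $\eta$, and $\log F_\eta$ is psh or identically $-\infty$. Lemma~\ref{lem:psh} and \eqref{eq:lower} give
\[
 cF_\eta\leq\e^u\leq CF_\eta,\qquad M(\eta)\,\e^{2u}\geq c
\]
on $\tilde\pi^{-1}(\eta)\cap B_2$, away from $\{s=0\}$. These inequalities extend across $\{s=0\}$, since a psh function on a manifold is determined by its values off a null set. The first two give (H1). The last one gives (H2), by Chebyshev's inequality for $M$.

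\step{3} Apply Theorem~\ref{thm:criterion} to $\tilde\pi$ and $u$, with $r=1/2$, on each chart. We obtain an open set $O(T)$ of capacity $o(T^{-2^{-m}})$ such that, for almost every $\eta\notin O(T)$,
\[
 K\geq\e^\Psi\geq c\e^{-2T}|g|^2\qquad\text{on }L\cap Y_\eta.
\]
For these $\eta$, Lemma~\ref{lem:trace} gives
\[
 \int_{L\cap Y_\eta}(|f|^2\e^{-\Phi})^p\,\dd\sigma_\eta\leq C\e^{2pT}\int_{L\cap Y_\eta}K^p\e^{-\psi}\dd\sigma_\eta\leq C\e^{2pT}.
\]
For large $t$, the open set where the left side exceeds $\e^t$ thus lies in $O(t/4p)$ up to a null set. Conclude by (C2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The set $\bigcap_tE_t$ is pluripolar by (C1). Let $f$ run through a countable family of global generators of $\mathcal I(\Phi)$, and let $D\times G$ exhaust $X$. Off the union of the resulting pluripolar sets, the inclusion $\subseteq$ in \eqref{eq:bertini} holds. The other inclusion holds for every $\eta$ by \eqref{eq:OT}.

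(2) By (C1) and (C2), we have $h_{E_t}\geq-C\Capa(E_t)^{1/n}$ at some point of $\Delta^n$. The sub-mean value inequality then gives $\|h_{E_t}\|_{L^1(\Delta^n)}\leq Ct^{-2^{-m}/n}$. So
\[
 \varphi=-1+\sum_{j\geq0}2^{(j+1)/\alpha}h_{E_{2^j}}
\]
converges in $L^1(\Delta^n)$ to a psh function. It satisfies $(-\varphi)^\alpha\geq1$ everywhere and $(-\varphi)^\alpha\geq2^{j+1}$ on $E_{2^j}$, as required.

(3) Take a polydisc $D'$ with $D\subseteq D'\Subset\Delta^m$. The function $\eta\mapsto\int_{D'}\Phi(\cdot,\eta)$ is psh. By quasi-continuity \cite{BT82}, it is finite and continuous off an open set of small capacity. By Theorem~\ref{thm:maps}, we can enlarge this set slightly so that $(|f|^2\e^{-\Phi})(\cdot,\eta)$ is bounded in $L^p(D)$ on its complement in $G$.

Let $\eta_j\to\eta$ in this complement. By upper semicontinuity, $(\Phi(\cdot,\eta_j)-\Phi(\cdot,\eta))_+\to0$ in $L^1(D')$. The integrals also converge, so $\Phi(\cdot,\eta_j)\to\Phi(\cdot,\eta)$ in $L^1(D')$. Vitali's convergence theorem finishes the proof.
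\end{proof}

\section{Optimality of the rate}

The examples come from bounded polynomials with many highly degenerate critical points. Let $D=\Delta^m_{1/2}$ and $G=\Delta^n_{1/2}$.

\begin{lemma}\label{lem:block}
Let $M\geq1$ be an integer. For every sufficiently large integer $d$, put $t=d^{2^m}$. There are a bounded psh function $U\leq0$ on $X$ and a compact set $F\subseteq G$ such that
\[
 \int_X\e^{-U}\leq C,\qquad\int_D\e^{-2(m+1)U(\cdot,\eta)/M}>\e^t\quad(\eta\in F),\qquad\Capa(F,\Delta^n)\geq\frac c{Md}.
\]
Here $C$ and $c$ depend only on $m$ and $n$.
\end{lemma}

\begin{proof}
Put $d_i=d^{2^{i-1}}$ for $1\leq i\leq m+1$. Then $d_i=d\cdot d_1\cdots d_{i-1}$ and $d_{m+1}=t$. Let $\rho=\e^{-Mt}$, and define
\[
 P(z)=\sum_{i=1}^m\int_0^{z_i}(x^{d_i}-4^{-d_i})^M\,\dd x,\qquad
 U=\log\frac{\max\{|\eta_1-P(z)|,\rho\}}{2m+1}.
\]
For large $d$ we have $|P|\leq2m$ on $\Delta^m$, so $U\leq0$. The first inequality follows by integrating in $\eta_1$.

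Consider the points $z^*=(\zeta_1/4,\dots,\zeta_m/4)$ with $\zeta_i^{d_i}=1$. We have
\[
 P(z^*)=\sum_{i=1}^mc_i\zeta_i,\qquad c_i=4^{-Md_i-1}\int_0^1(x^{d_i}-1)^M\,\dd x.
\]
For large $d$, the last integral has modulus between $1/2$ and $1$. Let $F_1$ be the closed $\rho$-neighborhood of the set of these values, and let $F=F_1\times\overline{\Delta_{1/4}^{n-1}}$.

If $|z-z^*|\leq\e^{-t}$, then $|P(z)-P(z^*)|\leq m\e^{-(M+1)t}\leq\rho$. So for each $\eta\in F$, we have $U(\cdot,\eta)\leq-Mt$ on a ball of radius $\e^{-t}$ in $D$. The second integral is therefore at least $c\e^{-2mt}\e^{2(m+1)t}>\e^t$.

Let $\mu$ be the image of the uniform probability measure on the points $z^*$ under $P$. Put $s_0=1$, $s_i=|c_i|/d_i$ for $1\leq i\leq m$, and $s_{m+1}=\rho$. For large $d$ this sequence decreases, and $\log(1/s_i)\leq CMd_i$. If two tuples $(\zeta_i)$ first differ at the index $l$, the corresponding values are at distance at least
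\[
 4|c_l|/d_l-2\sum_{j>l}|c_j|\geq3s_l.
\]
So a disc of radius at most $s_i$, with $i\leq m$, has $\mu$-measure at most $(d_1\cdots d_i)^{-1}$. The subharmonic function
\[
 V(\eta_1)=\int\log\max\{|\eta_1-x|,\rho\}\,\dd\mu(x)
\]
therefore satisfies
\[
 -V(\eta_1)\leq\int_\rho^1\mu(\{|x-\eta_1|<s\})\,\frac{\dd s}s\leq\sum_{i=1}^{m+1}\frac{\log(1/s_i)}{d_1\cdots d_{i-1}}\leq CMd.
\]
Also $V\leq\log2$ on $\Delta$, and $\ddc V$ is a measure of fixed positive mass carried by $F_1$. For a suitable $C$, the function
\[
 h=\frac{V(\eta_1)-\log2}{CMd}+\frac1{2n}\sum_{l=2}^n(|\eta_l|^2-1)
\]
takes values in $[-1,0]$ on $\Delta^n$, and $\int_F(\ddc h)^n\geq c/(Md)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $k\geq1$, apply Lemma~\ref{lem:block} with $M=2^k$. Choose $d$ so large that the corresponding $t_k$ satisfies $t_k\geq k$ and $\tau(t_k)\leq4^{-k}$. Denote the resulting function and set by $U_k$ and $F^{(k)}$, and put
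\[
 \Phi=\sum_{k\geq1}\epsilon_kU_k,\qquad\epsilon_k=2(m+1)2^{-k}.
\]
Let $\epsilon=\sum_{k\geq k_0}\epsilon_k$. By H\"older's inequality, $\exp(-\epsilon^{-1}\sum_{k\geq k_0}\epsilon_kU_k)$ is integrable on $X$. Each $U_k$ is bounded, and $\epsilon\to0$ as $k_0\to\infty$. So $\Phi$ is psh and $\e^{-\lambda\Phi}\in L^1(X)$ for all $\lambda>0$.

Since $\Phi\leq\epsilon_kU_k$, we have $F^{(k)}\subseteq E_{t_k}$. Therefore
\[
 \Capa(E_{t_k},\Delta^n)\geq c\,2^{-k}t_k^{-2^{-m}}\geq c\,2^k\,\tau(t_k)\,t_k^{-2^{-m}}.\qedhere
\]
\end{proof}

\end{document}
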